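\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{para}[thm]{\bf}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cont}{\mathrm{cont}}
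\newcommand{\HT}{\mathrm{HT}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Borel eigenvectors in completed cohomology]{On Borel eigenvectors in the completed cohomology of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pan's description of the eigenvectors of a Borel subalgebra of $\mathfrak{gl}_2(\Q_p)$ in the locally analytic completed cohomology of modular curves. It covers every integral weight, including the singular one. We use neither Sen's decompletion theorem, nor de Rham period sheaves, nor the sheaf of locally analytic functions at infinite level. A linear change of coordinates reduces the problem to two first-order operators on convergent power series in one variable.
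\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and put $C=\mathbb{C}_p$. For a compact open subgroup $K\subset\GL_2(\A_f)$, write $Y_K$ for the modular curve of level $K$ and $X_K$ for its compactification. Emerton \cite{Eme06} attached to a tame level $K^p$ the Banach representation
\[\tilde H^i(K^p,C)=\Big(\varprojlim_n\varinjlim_{K_p}H^i(Y_{K^pK_p}(\mathbb{C}),\cO_C/p^n)\Big)[1/p]\]
of $G=\GL_2(\Q_p)$. Pan \cite{Pan22} determined its locally analytic highest weight vectors in terms of overconvergent modular forms. The purpose of this paper is to prove his result in a more elementary way.

The statement involves the following objects.
\begin{itemize}
\item $B\subset G$ is the upper triangular subgroup and $\mathfrak b$ is its Lie algebra. For $k\in\Z$, the character $\mu_k$ of $\mathfrak b$ is $\mat ab0d\mapsto kd$.
\item $\tilde H^1(C)^{\la}_{\mu_k}$ is the direct limit over $K^p$ of the $\mu_k$-eigenspaces in the locally analytic vectors of $\tilde H^1(K^p,C)$.
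\item $M_k=\varinjlim_K H^0(X_{K,C},\omega^k)$ and $H^1(\omega^k)=\varinjlim_K H^1(X_{K,C},\omega^k)$.
\item $K_r=1+p^rM_2(\Z_p)$ for $r\geq2$. In level $K^pK_r$, the \emph{canonical locus} is the part of the ordinary locus where $(1,0)$ generates the canonical subgroup of order $p^r$. A \emph{strict neighborhood} is an open set containing its closure. The space $M_k^\dagger$ is the direct limit, over $K^p$, $r$ and strict neighborhoods, of the sections of $\omega^k$.
\end{itemize}
The group $\cG=\GL_2(\A_f^p)\times B\times G_{\Q_p}$ acts on the four direct limits. We need four characters of $\cG$: the diagonal entries $\se_1,\se_2$ of $B$, the cyclotomic character $\chi$ of $G_{\Q_p}$, and the character $\st(g)=\det(g_p)|\det g|_{\A_f}$ of $\GL_2(\A_f)$. The twist of a representation $N$ by a character $\psi$ is written $N\cdot\psi$. Here are Theorems 1.0.1 and 1.0.2 of \cite{Pan22}.

\begin{thm}\label{main}
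For every integer $k\neq1$, the $\cG$-module $\tilde H^1(C)^{\la}_{\mu_k}$ is naturally a direct sum
\[N_{k,1}\cdot\se_1^{-k}\st^k\ \oplus\ N_{k,w}\cdot\se_1^{-1}\se_2^{k-1}\st\chi^{k-1},\]
and there are $\cG$-equivariant isomorphisms and exact sequences
\begin{align*}
&N_{k,w}\cong M^\dagger_{2-k} &&(k\neq2),\\
&0\to M_0^\dagger/M_0\to N_{2,w}\to M_0\to0,\\
&0\to H^1(\omega^k)\to N_{k,1}\to M_k^\dagger\to0 &&(k\leq-1),\\
&0\to H^1(\omega^0)\to N_{0,1}\to M_0^\dagger/M_0\to0,\\
&N_{k,1}\cong M_k^\dagger/M_k &&(k\geq2).
\end{align*}
\end{thm}

\begin{thm}\label{wt1}
In weight one there are natural exact sequences of $\cG$-modules
\begin{gather*}
0\to N_1\cdot\se_1^{-1}\st\to\tilde H^1(C)^{\la}_{\mu_1}\to M_1^\dagger\cdot\se_1^{-1}\st\to0,\\
0\to M_1^\dagger/M_1\to N_1\to H^1(\omega)\to0.
\end{gather*}
If a vector of $\tilde H^1(C)^{\la}_{\mu_1}$ is fixed by $G_{\Q_p}$, then its image in $M_1^\dagger$ lies in $M_1$.
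\end{thm}

Pan's proof, surveyed in \cite{Pan26}, goes through the sheaf $\cO^{\la}$ of locally analytic functions on the perfectoid modular curve. He constructs a relative Sen operator and computes it with the logarithmic de Rham comparison theorem. He then expands the sections of $\cO^{\la}$ in three variables, shows that higher locally analytic vectors vanish, and takes Lie algebra cohomology. Pilloni \cite{Pil24} reorganized the argument around a functor from equivariant sheaves on $\mathbb P^1$ to automorphic sheaves, which moves the Lie algebra computation to the flag variety. Rodr\'iguez Camargo \cite{RCa,RCb} and Boxer--Calegari--Gee--Pilloni \cite{BCGP25} developed the theory for other Shimura varieties. All these treatments rest on Sen's method.

Our argument runs as follows. Let $\cX$ be the perfectoid modular curve, let $Z\subset\cX$ be the fiber of the Hodge--Tate period map over the point fixed by $B$, and put $m=-k$. An eigenvector is the same thing as a $G$-smooth vector in $H^1(\cX,\cO)\hot W$, where $W$ consists of germs of homogeneous functions of degree $m$ on a plane. So we compute the cohomology of small open subgroups of $G$ on $\cO\hot W$, locally on $\cX$. After adjoining the $p$-power roots of a local coordinate, the plane acquires linear coordinates $\Lambda,\Delta$ on which $G$ acts trivially near the identity, while an element $\gamma$ of the new Galois group $\Z_p$ acts by
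\[\Lambda\mapsto\Lambda+\gamma\Delta,\qquad\Delta\mapsto\Delta.\]
This formula takes the place of Sen theory. What remains is to find the kernel and cokernel of
\[\frac{d}{dw}\quad\text{(outside $Z$)},\qquad mv-v^2\frac{d}{dv}\quad\text{(along $Z$)}\]
on convergent power series. To construct $\Lambda$ we need to know that the class of the Hodge--Tate sequence vanishes nowhere. We see this at the cusps from their unipotent monodromy, and then everywhere because isogeny classes are infinite. Finally, the two summands in Theorem \ref{main} are separated by explicit \v Cech cocycles.

Besides classical facts on modular curves, the inputs are Scholze's basic theorems on $\cX$ and the almost purity theorem. Lazard's comparison theorem is used once, for the contribution of $\tilde H^0$. Tate's computation of the Galois cohomology of $C$ is used once, for the last sentence of Theorem \ref{wt1}. We take only the normalizations from \cite{Pan22}, and we do not need the admissibility of completed cohomology.

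\begin{rem}
Several ideas below come from earlier work. The tower in \S\ref{kummer} is the one used in \cite[\S3]{Pan22}. Making a period small by subtracting an element of finite level is a device of Berger--Colmez \cite{BC16} and Pan. Treating $\mathfrak b$ on the side of the coefficients is in the spirit of \cite{Pil24}. Our computation outside $Z$ is a variant of the Poincar\'e lemma for Higgs--Tate algebras \cite{AGT16}, and our map $\ev$ is of the kind used for overconvergent Eichler--Shimura maps \cite{AIS15,CHJ17,RC23}. Proposition \ref{faltings} is essentially due to Faltings \cite{Fa87}, with a different proof. The cocycles in \ref{howe}, together with the factor $1-k$, were found by Howe \cite{Ho21}. A logarithmic cocycle like that of \S\ref{singular} appears in \cite[\S5.3]{Pan22}.
\end{rem}

\begin{rem}
We prove both theorems at each sufficiently small tame level. The other results of \cite{Pan22}, such as the structure of $\cO^{\la}$ and the partial description in non-integral weights, are not reproved here.
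\end{rem}

In \S\ref{eigen} we express eigenvectors as invariants, and in \S\ref{curve} we set up the geometry. The local computation occupies \S\ref{local}. The two theorems are deduced from it in \S\ref{global}.

\subsection*{Notation}
We fix $k\in\Z$ and always write $m=-k$. Completed tensor products are over $C$ unless indicated. A map $\varphi$ between representations has \emph{type} $\psi$ if $g\varphi(x)=\psi(g)\varphi(gx)$, that is, if it becomes equivariant when its source is twisted by $\psi$. Types multiply under composition. We put $n(b)=\mat1b01$.

\section{Eigenvectors as invariants}\label{eigen}

This section introduces the cohomology theory that we use and the coefficients that detect $\mathfrak b$-eigenvectors.

\subsection{Cohomology near the identity}

\begin{para}
Let $H$ be a $p$-adic Lie group. A \emph{local $H$-module} is a filtered direct system $M=(M_i)$ of $C$-Banach spaces, each with a continuous linear action of some compact open subgroup of $H$. Each transition map must be continuous and equivariant for some open subgroup. We set
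\[C^\bullet_{\loc}(M)=\varinjlim_{i,H'}C^\bullet_{\cont}(H',M_i),\]
where $H'$ runs through the small compact open subgroups, and write $H^j_{\loc}(M)$ for the cohomology of this complex. It depends only on the ind-object defined by $M$. The group $H^0_{\loc}(M)$ is the space of smooth vectors.

For a Banach algebra $A$, we regard the ring $A\{z\}$ of convergent power series as the direct system $(A\langle z/p^n\rangle)_n$.

We often use the following consequence of the open mapping theorem. An exact complex of Banach spaces remains exact after applying $\hot E$, if $E$ has a countable orthonormal basis. This applies in particular to the formation of continuous cochains.
\end{para}

\subsection{The coefficients}

\begin{para}
Let $\xi_1,\xi_2$ be the coordinates of a column vector $\xi\in\Q_p^2$, and put $z=\xi_2/\xi_1$. The group $G$ acts on functions by $(gF)(\xi)=F(g^{-1}\xi)$. Put
\[W=\xi_1^m\,C\{z\}.\]
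This is the space of germs at $(1,0)$ of analytic functions that are homogeneous of degree $m$. It is a local $G$-module, since $K_n$ acts analytically on $\xi_1^mC\langle z/p^n\rangle$. The group $B$ preserves the line $\xi_2=0$ and so acts on the direct system $W$. We extend this to $\cG$, letting $\GL_2(\A_f^p)$ act trivially and $G_{\Q_p}$ act on coefficients.
\end{para}

\begin{lem}\label{frob}
Let $M$ be a Banach representation of $G$. The map $F\mapsto F(1,0)$ is an isomorphism from $H^0_{\loc}(M\hot W)$ onto the subspace of $M^{\la}$ on which $\mat ab0d\in\mathfrak b$ acts by $ma$. As a map of $B$-modules it has type $\se_1^m$.
\end{lem}

\begin{proof}
If $F$ is smooth and $v=F(1,0)$, then $gv=F(a,c)$ for all $g=\mat abcd$ near $1$. So $v$ is locally analytic of the stated weight. Conversely, for such a $v$, the function $F=\xi_1^m\mat10z1v$ lies in $M\hot W$. Factoring $g$ as a lower unipotent matrix times an upper triangular one gives $gv=F(a,c)$ for $g$ near $1$. Hence $gF(\xi)=F(g\xi)$, which says that $F$ is smooth. The type follows from the homogeneity of $F$.
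\end{proof}

\section{The perfectoid modular curve}\label{curve}

From now on $K^p$ is a fixed subgroup of a principal congruence subgroup of level at least $3$. The symbols $M_k$, $M_k^\dagger$, $H^1(\omega^k)$ refer to this tame level, and $\tilde H^i=\tilde H^i(K^p,C)$. All our maps will be functorial in $K^p$, and equivariance under $\GL_2(\A_f^p)$ refers to the system of all tame levels. The theorems of the introduction then follow by passing to the limit.

\subsection{Recollections}

\begin{para}\label{scholze}
Let $\cX_r$ be the adic space over $C$ attached to $X_{K^pK_r}$. The following facts are contained in \cite[Theorems III.3.18 and IV.1.1]{Sch15}.

There is a perfectoid space $\cX\sim\varprojlim\cX_r$, and $|\cX|=\varprojlim|\cX_r|$. The pull-back of $\omega$ to $\cX$, again written $\omega$, is generated by two sections $e_1,e_2$, which define the Hodge--Tate period map to $\mathbb P^1$. For $n\geq0$ the sets
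\[U_n=\{|e_1|\leq|p^ne_2|\},\qquad U_n'=\{|e_1|\geq|p^ne_2|\}\]
are $G$-translates of $U_0$ and $U_0'$, and they are affinoid perfectoid. Every rational subset $V$ of one of them is the inverse image of an affinoid $V_r\subset\cX_r$ for large $r$, and $\bigcup_r\cO(V_r)$ is dense in $\cO(V)$.

We put $y=e_1/e_2$ and $x=e_2/e_1$. The closed set $Z=\{e_1=0\}$ is the intersection of the $U_n$. By quasi-compactness the $U_n$ form a basis of its neighborhoods.

The set of connected components of $\cX$ is $\pi_0=\A_f^\times/\Q_{>0}^\times\det K^p$, on which $G$ acts through $\det$. Thus $\tilde H^0$ is the ring of continuous functions on $\pi_0$, and $M_0$ is the subring of locally constant ones. The Weil pairing gives a function $t:\pi_0\to\Z_p^\times$.

As in \cite{Pan22}, level structures trivialize the first \'etale cohomology of the elliptic curve, and a basis of $\Z_p(1)$ is fixed. Then an element $g$ of $\GL_2(\A_f)\times G_{\Q_p}$ with $g_p=\mat abcd$ acts by
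\begin{equation}\label{action}
ge_1=\chi(g)(ae_1+ce_2),\quad ge_2=\chi(g)(be_1+de_2),\quad gt=\chi(g)\st(g)t.
\end{equation}
\end{para}

\begin{para}[Cusps]\label{cusps}
By the theory of the Tate curve \cite[Chapter 10]{KM85}, the stabilizer in $K_r$ of a cusp of $\cX$ is a $\GL_2(\Z_p)$-conjugate of $n(p^r\Z_p)$. So the Galois cover $\cX_{r'}\to\cX_r$, which is \'etale outside the cusps, has ramification index $p^{r'-r}$ at each cusp.

A nontrivial unipotent matrix fixes only one point of $\mathbb P^1$. Hence a cusp lies in $Z$ if and only if it is fixed by $n(p^2\Z_p)$. It follows that every cusp has an $\SL_2(\Z_p)$-translate in $Z$, and that every connected component of $\cX$ contains a cusp lying in $Z$. In particular $M_k\to M_k^\dagger$ is injective.
\end{para}

\begin{para}[Completed cohomology]
Scholze's comparison gives an equivariant isomorphism $\tilde H^i\cong H^i(\cX,\cO)$. In other words, there are exact sequences of Banach spaces
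\begin{equation}\label{cech}
0\to\tilde H^0\to\cO(U_n)\oplus\cO(U_n')\to\cO(U_n\cap U_n')\to\tilde H^1\to0.
\end{equation}
Since \cite[Theorem IV.2.1]{Sch15} is stated with compact supports, we recall the argument. One may replace $Y_K$ by $X_K$ in the definition of $\tilde H^i$, because the ramification at the cusps becomes infinitely $p$-divisible. By \cite[Theorem 5.1]{Sch13} and passage to the limit, $\varinjlim_rH^i_{\text{\'et}}(\cX_r,\cO_C/p^j)$ is almost isomorphic to $H^i(\cX,\cO^+/p^j)$. The latter is almost computed by the reduction modulo $p^j$ of the \v Cech complex of $\cO^+$. The transition maps on $H^0$ are almost surjective, so we may take the limit over $j$ and invert $p$.

We write $[f]\in\tilde H^1$ for the class of $f\in\cO(U_n\cap U_n')$. If $f$ is defined on $U_n\setminus Z$, this class is unchanged when $n$ increases, and its formation commutes with $\cG$.
\end{para}

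Let $\omega^{k,\sm}$ be the direct limit of the sheaf-theoretic inverse images on $\cX$ of the sheaves $\omega^k$ on the $\cX_r$. We write $\cO^{\sm}=\omega^{0,\sm}$.

\begin{lem}\label{smcoh}
The group $H^i(\cX,\omega^{k,\sm})$ is $M_k$ for $i=0$, is $H^1(\omega^k)$ for $i=1$, and is zero for $i\geq2$. The group $H^i(Z,\omega^{k,\sm})$ is $M_k^\dagger$ for $i=0$ and is zero otherwise.
\end{lem}

\begin{proof}
Cohomology commutes with cofiltered limits of spectral spaces. This gives the first assertion. It also shows that $H^i(Z,\omega^{k,\sm})$ is the direct limit of the groups $H^i((U_n)_r,\omega^k)$, which vanish for $i>0$.

By \cite[\S III.3]{Sch15}, the inverse image of $\mathbb P^1(\Q_p)$ in $\cX$ is the closure of the ordinary locus, and the period of an ordinary curve is the line given by its canonical subgroups. So the closure of the canonical locus of $\cX_r$ has inverse image $\{y\in p^r\Z_p\}$, which lies between $Z$ and $U_r$. Therefore the strict neighborhoods and the affinoids $(U_n)_r$ with $r\geq n$ are mutually cofinal.
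\end{proof}

\subsection{The invariant linear form}

\begin{para}\label{sheaves}
For a quasi-compact open $V\subset\cX$, put $\cP(V)=\cO(V)\hot W$. Both $\cP(V)$ and $\omega^j(V)$ are local $G$-modules. For $\mathcal F=\cP$ or $\omega^j$, consider
\[\cC^\bullet(\mathcal F):V\mapsto C^\bullet_{\loc}(\mathcal F(V)).\]
Each term is a filtered direct limit of completed tensor products of a line bundle with Banach spaces having a countable orthonormal basis. By Tate acyclicity for perfectoid spaces \cite[Theorem 6.3]{Sch12}, it is a sheaf without higher cohomology on rational subsets of $U_n$ and $U_n'$. We write $\cH^i(\mathcal F)$ for the cohomology sheaves of $\cC^\bullet(\mathcal F)$.
\end{para}

\begin{para}\label{kappa}
The basic object is the linear form
\[\Delta=e_1\xi_1+e_2\xi_2,\]
with coefficients in $\omega$, together with its zero $\xi_{\HT}=t^{-1}(e_2,-e_1)$. By \eqref{action} we have $g\Delta=\chi(g)\Delta$. Applying $g$ to the coordinates of $\xi_{\HT}$ gives $\delta(g)g_p^{-1}\xi_{\HT}$, where $\delta(g)=\det(g_p)\st(g)^{-1}$. Note that $\delta$ is trivial on $\GL_2(\Z_p)$.

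Locally there is a linear form $\lambda$, with coefficients in $\omega^{-1}$, such that $\lambda(\xi_{\HT})=1$. We can take
\[\lambda=t\xi_1/e_2\ \text{ where }e_2\neq0,\qquad\lambda=-t\xi_2/e_1\ \text{ where }e_1\neq0.\]
Two such forms differ by a multiple of $\Delta$. Hence for $g\in G$ near $1$,
\begin{equation}\label{defkappa}
g\lambda=\lambda+\kappa(g)\Delta,
\end{equation}
where $\kappa$ is a cocycle with values in $\omega^{-2}$. Its class is independent of $\lambda$, so we get a global section $[\kappa]$ of $\cH^1(\omega^{-2})$. This is the extension class of the Hodge--Tate sequence. For $\lambda=t\xi_1/e_2$, a direct computation gives
\begin{equation}\label{explkappa}
\kappa\mat abcd=-\frac{b}{d+by}\cdot\frac{t}{e_2^2}.
\end{equation}
For any $g\in\GL_2(\A_f)\times G_{\Q_p}$, the form $\delta(g)\,g\lambda$ again takes the value $1$ at $\xi_{\HT}$. Therefore
\begin{equation}\label{typekappa}
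g[\kappa]=\chi(g)^{-1}\delta(g)^{-1}[\kappa].
\end{equation}
\end{para}

\begin{para}\label{ev}
If $V\subset U_n$, then $\cO(V)\langle z/p^n\rangle=\cO(V)\langle(z+y)/p^n\rangle$. So in computing stalks at points of $Z$ we may replace $\cP(V)$ by
\[\cJ(V)=\xi_1^m\,\cO(V)\{z+y\}.\]
Here $\Delta=e_2\xi_1(z+y)$, so $\cJ$ consists of the germs of homogeneous functions at $\xi_{\HT}$. We define
\[\ev:\cJ\to\omega^m,\qquad F\mapsto F(\xi_{\HT}).\]
If $m\geq0$, every $F$ is uniquely the sum of a homogeneous polynomial of degree $m$ and a term $\Delta^{m+1}F'$, with $F'$ a germ of degree $-1$. In this case we also define
\[\ev':\cJ\to\omega^{-m-2},\qquad F\mapsto F'(\xi_{\HT}).\]
By \ref{kappa}, the map $\ev$ has type $\delta^m$ and $\ev'$ has type $\chi^{-m-1}\delta^{-1}$. In coordinates, for $F=\xi_1^m\sum a_j(z+y)^j$,
\begin{equation}\label{explev}
\ev F=a_0(e_2/t)^m,\qquad\ev'F=a_{m+1}te_2^{-m-2}.
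\end{equation}
\end{para}

\section{The local computation}\label{local}

In this section we determine $\cH^0(\cP)$ and $\cH^1(\cP)$. We first treat line bundles. This produces the coordinate $\Lambda$, which then handles $\cP$.

\subsection{The Kummer tower}\label{kummer}

\begin{para}
Every point of $\cX_2$ has an affinoid neighborhood $Y$, on which $\omega$ is trivial, with a map $T$ to the closed unit disc such that
\begin{itemize}
\item $T$ is a composite of rational embeddings and finite \'etale maps;
\item the zeros of $T$ are exactly the cusps in $Y$.
\end{itemize}
Away from the cusps, use \cite[Lemma 5.2]{Sch13}; at a cusp, take a small disc. Call $V\subset\cX$ \emph{small} if it is a rational subset of $U_0$ or $U_0'$ and if, for large $r$, the affinoid $V_r$ is a rational subset of the inverse image of such a $Y$. The small sets form a basis of the topology. Fix one and put $A=\cO(V)$. Below, $r$ is always large enough for $V_r$ to be as just described.

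Let $A_{r,l}$ be the normalization of $\cO(V_r)[T^{1/p^l}]$. Let $R=\bigcup_{r,l}A_{r,l}$, and let $\tilde A$ be its completion for the spectral norm. The group $\Gamma=\Z_p$ acts on the roots of $T$, so $K_r\times\Gamma$ acts on $\tilde A$. We have $R^\Gamma=\cO^{\sm}(V)$.

By \ref{cusps}, the ring $A_{r,l}$ is unramified over $Y$ except at the cusps, where the ramification index is $p^{\max(r-2,l)}$. Hence a transition map between these rings is \'etale whenever it does not change $\max(r-2,l)$. This gives two descriptions of $\tilde A$.
\begin{enumerate}
\item Let $r$ tend to infinity first. Then $\tilde A$ is the completion of a tower of finite \'etale Galois $A$-algebras with group $\Gamma$.
\item Let $l$ tend to infinity first. For $l\geq r$, the map to the disc given by $T^{1/p^l}\in A_{r,l}$ is a composite of rational embeddings and finite \'etale maps. Its pull-back to the perfectoid disc is affinoid perfectoid \cite[Theorems 6.3 and 7.9]{Sch12}, with ring
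\begin{equation}\label{basis}
A_{r,\infty}=\widehat{\bigoplus_j}\,T^jA_{r,l},\qquad j\in\Z[1/p],\ 0\leq j<p^{-l}.
\end{equation}
Then $\tilde A$ is the completion of a tower of finite \'etale Galois $A_{r,\infty}$-algebras with group $K_r$.
\end{enumerate}
By almost purity, the completion of such a tower over a perfectoid algebra has that algebra as its invariants and has no higher continuous cohomology. See \cite[Theorem 7.9]{Sch12} and \cite[Lemma 4.10 and the proof of Lemma 5.6]{Sch13}. Thus
\begin{equation}\label{purity}
R\Gamma_{\cont}(\Gamma,\tilde A)=A,\qquad R\Gamma_{\cont}(K_r,\tilde A)=A_{r,\infty}.
\end{equation}

Let $M$ be one of the local $G$-modules $A$, $\cP(V)$, $\cJ(V)$. Its terms have countable orthonormal bases over $A$. Put $\tilde M=\tilde A\hot_AM$, a local $G\times\Gamma$-module. By \eqref{purity}, the cohomology of $K_r$ on a term of $M$ equals that of $K_r\times\Gamma$ on the corresponding term of $\tilde M$. Since $p^l\Gamma$ has finite index in $\Gamma$ and we are in characteristic zero, we get
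\begin{equation}\label{descent}
H^i_{\loc}(M)=H^i_{\loc}(\tilde M)^\Gamma.
\end{equation}
\end{para}

\begin{lem}\label{tate}
Let $E$ be a $C$-Banach space with a countable orthonormal basis, and let $\theta$ be a bounded operator on $E$. Let $(g,\gamma)\in G\times\Gamma$ near the identity act on $E$ by $\exp(\gamma\theta)$. Then $H^\bullet_{\loc}(\tilde A\hot E)$ is the cohomology of the two-term complex
\[R\hot E\xrightarrow{\ \theta\ }R\hot E,\qquad R\hot E:=\bigcup_{r,l}A_{r,l}\hot E,\]
functorially in $(E,\theta)$.
\end{lem}

\begin{proof}
Take $l\geq r$ with $\|p^l\theta\|\leq|p|^2$. By \eqref{purity}, the cohomology of $K_r\times p^l\Gamma$ on $\tilde A\hot E$ is that of $p^l\Gamma$ on $A_{r,\infty}\hot E$. It is the kernel and cokernel of $\gamma_l-1$, where $\gamma_l$ is the action of $p^l\in\Gamma$.

On the $j$-th summand given by \eqref{basis}, we have $\gamma_l=\zeta_j\exp(p^l\theta)$ for a $p$-power root of unity $\zeta_j$. If $j\neq0$, then $\zeta_j\neq1$, so
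\[\|\exp(p^l\theta)-1\|\leq|p|^2<|p|\leq|\zeta_j-1|.\]
Hence $\gamma_l-1$ has an inverse on this summand, of norm at most $|p|^{-1}$. If $j=0$, then $\gamma_l-1$ is $\theta$ times an invertible operator commuting with $\theta$.

So the cohomology is that of $\theta$ on $A_{r,l}\hot E$. In degree one we send a cocycle $\phi$ on $p^l\Gamma$ to $p^{-l}\phi(p^l)$, which is compatible with increasing $r$ and $l$.
\end{proof}

\begin{para}\label{rankone}
Take $E=C$ and $\theta=0$, and apply \eqref{descent}. We find that $H^0_{\loc}(A)=\cO^{\sm}(V)$ and that $H^1_{\loc}(A)$ is free of rank one over $\cO^{\sm}(V)$. A generator is given, in $H^1_{\loc}(\tilde A)$, by the cocycle $(g,\gamma)\mapsto\gamma$. For a fixed chart $T$ this is compatible with shrinking $V$. Therefore $\cH^0(\omega^j)=\omega^{j,\sm}$, and
\[\cH^1(\omega^j)=\omega^{j,\sm}\otimes_{\cO^{\sm}}\cH^1(\cO)\]
is an invertible $\cO^{\sm}$-module.
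\end{para}

\subsection{The Hodge--Tate class vanishes nowhere}

\begin{prop}\label{faltings}
The section $[\kappa]$ generates $\cH^1(\omega^{-2})$. Hence multiplication by $[\kappa]$ is an isomorphism $\omega^{j+2,\sm}\to\cH^1(\omega^j)$ for every $j$.
\end{prop}

\begin{proof}
Finitely many small sets cover $\cX$. So the invertible module $\cH^1(\omega^{-2})$ and its section $[\kappa]$ come from a line bundle with a section on some $\cX_r$. Let $S\subset\cX(C)$ be the inverse image of the zero set of this section. It is $G$-stable by \eqref{typekappa}.

Let $P$ be a cusp in $Z$. The group $n(p^2\Z_p)$ fixes $P$ and acts trivially on the fiber of $\omega$ at $P$, which is spanned by $e_2$. So a cocycle $\phi$ defined near $P$ gives a germ of a homomorphism $b\mapsto\phi(n(b))(P)$, which depends only on the class of $\phi$. This germ is zero if the class vanishes at $P$. By \eqref{explkappa}, the germ attached to $\kappa$ is $b\mapsto-b\,(t/e_2^2)(P)$, which is not zero. Thus $P\notin S$, and by \ref{cusps} the set $S$ contains no cusp.

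Every component of the proper curve $\cX_r$ contains a cusp, so the image of $S$ in $\cX_r$ is finite. But the $G$-orbit of a non-cuspidal point gives a whole $p$-power isogeny class of elliptic curves, and such a class is infinite in characteristic zero. Hence $S$ is empty.
\end{proof}

\begin{para}\label{Lambda}
Let $V$ be small, and trivialize $\omega$ on $V$ by a section of finite level. Fix $\lambda$ on $V$ as in \ref{kappa}. By \ref{rankone} and Proposition \ref{faltings}, there are a unit $u\in\cO^{\sm}(V)$ and an element $\eta\in\tilde A$ such that
\[u^{-1}\kappa(g)=\gamma+(g,\gamma)\eta-\eta\]
for $(g,\gamma)$ near the identity. Put $\Lambda=u^{-1}\lambda-\eta\Delta$. By \eqref{defkappa},
\begin{equation}\label{unip}
(g,\gamma)\Lambda=\Lambda+\gamma\Delta,\qquad(g,\gamma)\Delta=\Delta
\end{equation}
near the identity. We may subtract from $\eta$ any element of $R$, since such an element is fixed by an open subgroup. As $R$ is dense in $\tilde A$, we can make $\eta$ as small as we like.
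\end{para}

\subsection{The cohomology sheaves}

Let $\jmath:\cX\setminus Z\to\cX$ be the inclusion.

\begin{thm}\label{localthm}
\hspace{2em}
\begin{enumerate}
\item Multiplication by $\Delta^m$ identifies $\cH^0(\cP)$ with $\omega^{k,\sm}$ if $k\leq0$, and with $\jmath_!\jmath^{-1}\omega^{k,\sm}$ if $k\geq1$.
\item The sheaf $\cH^1(\cP)$ is supported on $Z$. There, the maps $\rho=[\kappa]^{-1}\ev$ and $\rho'=[\kappa]^{-1}\ev'$ give isomorphisms
\begin{align*}
\rho&:\cH^1(\cP)|_Z\xrightarrow{\sim}\omega^{2-k,\sm}|_Z&&(k\geq1),\\
(\rho,\rho')&:\cH^1(\cP)|_Z\xrightarrow{\sim}(\omega^{2-k,\sm}\oplus\omega^{k,\sm})|_Z&&(k\leq0).
\end{align*}
\end{enumerate}
The maps $\Delta^m$, $\rho$ and $\rho'$ have types $\chi^{-k}$, $\chi\delta^{1-k}$ and $\chi^k$ respectively.
\end{thm}

\begin{proof}
The types follow from \ref{kappa} and \ref{ev}. The other assertions can be checked on stalks, so we work on a small $V$ as in \ref{Lambda}. They say that certain groups $H^i_{\loc}$ vanish, or that $\Delta^m$, $\ev$ and $\ev'$ induce isomorphisms on them. By \eqref{descent} we may check this after extending scalars to $\tilde A$.

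\emph{Outside $Z$.} Suppose that $e_1$ is invertible on $V$, and take $\lambda=-t\xi_2/e_1$. Then $\Delta/\xi_1=e_1+e_2z$ is a unit of $A\{z\}$. The function $w_0=u^{-1}\lambda/\Delta$ is fractional linear in $z$ and is a unit times $z$. Hence $\cP(V)=\Delta^mA\{w_0\}$.

Given $n$, choose $\eta$ with $\|\eta\|\leq|p|^{n+1}$, and put $w=\Lambda/\Delta=w_0-\eta$. For $i=n$ and $i=n+1$ we have
\[\Delta^m\tilde A\langle w_0/p^i\rangle=\tilde A\hot E_i,\qquad E_i=\Delta^mC\langle w/p^i\rangle.\]
By \eqref{unip}, the element $(g,\gamma)$ acts on $E_i$ by $w\mapsto w+\gamma$. So Lemma \ref{tate} applies with $\theta=d/dw$. The kernel of $\theta$ is $R\Delta^m$. Every element of $R\hot E_n$ has a primitive in $R\hot E_{n+1}$, so the transition map on cokernels is zero. Letting $n$ grow, we see that $\Delta^m$ induces an isomorphism on $H^0_{\loc}$ and that $H^1_{\loc}(\cP(V))=0$.

\emph{Along $Z$.} Suppose that $e_2$ is invertible on $V$, and take $\lambda=t\xi_1/e_2$. By \ref{ev} it suffices to treat $\cJ(V)$. The function $\Lambda/\xi_1$ is a unit of $\tilde A\{z+y\}$. The function $v=\Delta/\Lambda$ is fractional linear in $z+y$ and is a unit times $z+y$. Hence
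\[\tilde A\hot_A\cJ(V)=\Lambda^m\tilde A\{v\}.\]
By \eqref{unip}, Lemma \ref{tate} applies to each $\Lambda^mC\langle v/p^n\rangle$ with $\theta=\Delta\,\partial/\partial\Lambda$. Explicitly,
\[\theta(\Lambda^mv^j)=(m-j)\,\Lambda^mv^{j+1}.\]
Dividing the $j$-th coefficient of a convergent series by $m-j$, for all $j\neq m$, preserves convergence. So in the limit over $n$ we obtain the following.
\begin{itemize}
\item If $m<0$, then $\theta$ is injective, and the coefficient of $v^0$ identifies its cokernel with $R$.
\item If $m\geq0$, then the kernel is $R\Lambda^mv^m=R\Delta^m$, and the coefficients of $v^0$ and $v^{m+1}$ identify the cokernel with $R^2$.
\end{itemize}
Now $\Lambda^mv^j=\Lambda^{m-j}\Delta^j$ and $\Lambda(\xi_{\HT})=u^{-1}$. So these two coefficients are $u^m\ev$ and $u^{-1}\ev'$. By the functoriality in Lemma \ref{tate}, the map $\ev$ for $m<0$, or $(\ev,\ev')$ for $m\geq0$, induces an isomorphism on $H^1_{\loc}$. We conclude by Proposition \ref{faltings}.
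\end{proof}

\section{The eigenspaces of completed cohomology}\label{global}

We now deduce the main theorems. Write $\tilde H^1_\mu$ for the $\mu_k$-eigenspace in $(\tilde H^1)^{\la}$. We compute the hypercohomology group
\[\bH=H^1(\cX,\cC^\bullet(\cP))\]
in two ways. One relates it to $\tilde H^1_\mu$ and the other to modular forms. All maps in this section are $M_0$-linear.

\subsection{Two exact sequences}

\begin{para}
By \ref{sheaves}, the hypercohomology is computed by the total complex of
\begin{equation}\label{double}
C^\bullet_{\loc}(\cP(U_n))\oplus C^\bullet_{\loc}(\cP(U_n'))\to C^\bullet_{\loc}(\cP(U_n\cap U_n')).
\end{equation}
By \eqref{cech}, the kernel and cokernel of this map are $C^\bullet_{\loc}(\tilde H^i\hot W)$ for $i=0$ and $i=1$. By Lemma \ref{frob}, the map $F\mapsto t^kF(1,0)$ identifies $H^0_{\loc}(\tilde H^1\hot W)$ with $\tilde H^1_\mu$. Writing $\cE^i=H^i_{\loc}(\tilde H^0\hot W)$, we obtain an exact sequence
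\begin{equation}\label{first}
0\to\cE^1\to\bH\xrightarrow{\ \iota\ }\tilde H^1_\mu\to\cE^2,
\end{equation}
in which $\iota$ has type $\se_1^{-k}\st^k\chi^k$.
\end{para}

\begin{lem}\label{eis}
We have $\cE^1=0$ unless $k\in\{0,2\}$, and $\cE^2=0$ unless $k=2$. In the three remaining cases $\cE^i$ is free of rank one over $M_0$, and every injective $M_0$-linear map $M_0\to\cE^i$ is bijective.
\end{lem}

\begin{proof}
We use the open subgroups $(1+p^r\Z_p)\times(K_r\cap\SL_2(\Q_p))$. The first factor acts freely on $\pi_0$ with finitely many orbits, and acts on $W$ by a character. The second factor acts trivially on $\pi_0$. By Shapiro's lemma, $\cE^i$ is the tensor product of an eigenspace in $\tilde H^0$ with the group $H^i_{\loc}(W)$ for $\SL_2(\Q_p)$. When $m$ is even, this eigenspace is $M_0t^{m/2}$.

For an analytic Banach representation $M$ of a compact $p$-adic Lie group $H$, the action of $H$ on $H^i(\Lie H,M)$ is smooth and $H^i_{\cont}(H,M)=H^i(\Lie H,M)^H$. This is Lazard's theorem \cite[V.2.4]{La65}, in the form given in \cite[Theorems 1.3 and 1.7]{RJRC22}. So it remains to compute $H^i(\mathfrak{sl}_2,W)$.

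Let $\widehat W=\xi_1^mC[[z]]$ and $h=\diag(1,-1)$. Then $h$ acts on $\xi_1^mz^j$ by $k+2j$. It follows that $h-a$ is bijective on $\widehat W/W$ for every $a\in\Z$. So $h$ acts bijectively on the Chevalley--Eilenberg complex of $\widehat W/W$. It also acts by zero on cohomology, so this complex is acyclic, and we may replace $W$ by $\widehat W$.

The module $\widehat W$ is coinduced from the character $h\mapsto k$ of $\mathfrak b\cap\mathfrak{sl}_2$. The cohomology of the nilpotent radical with values in this character has $h$-weight $k$ in degree $0$ and $k-2$ in degree $1$. So $H^i(\mathfrak{sl}_2,\widehat W)$ is one-dimensional for $(k,i)=(0,0),(0,1),(2,1),(2,2)$, and is zero otherwise.

Finally, a locally constant function on $\pi_0$ that is not a zero divisor in $M_0$ vanishes nowhere, so it is a unit. This gives the last assertion.
\end{proof}

\begin{para}
Put $N=H^1(\cX,\cH^0(\cP))$. If $k\leq0$, Theorem \ref{localthm} and Lemma \ref{smcoh} give $N\cong H^1(\omega^k)$. If $k\geq1$, then $\cH^0(\cP)$ is the kernel of the restriction of $\omega^{k,\sm}$ to $Z$, and we get
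\begin{equation}\label{cousin}
0\to M_k^\dagger/M_k\to N\to H^1(\omega^k)\to0.
\end{equation}
In both cases $H^2(\cX,\cH^0(\cP))=0$. The hypercohomology spectral sequence therefore gives exact sequences
\begin{equation}\label{second}
\begin{aligned}
&0\to N\to\bH\xrightarrow{\ \rho\ }M^\dagger_{2-k}\to0&&(k\geq1),\\
&0\to N\to\bH\xrightarrow{(\rho,\rho')}M^\dagger_{2-k}\oplus M_k^\dagger\to0&&(k\leq0).
\end{aligned}
\end{equation}
For $k\geq2$ we have $H^1(\omega^k)=0$, since $\omega$ is ample and $\omega^2\cong\Omega^1(\text{cusps})$. Taking the types in Theorem \ref{localthm} into account, we get the following $\cG$-equivariant descriptions:
\begin{equation}\label{kerrho}
\begin{aligned}
&(\ker\rho)\cdot\chi^k\cong M_k^\dagger/M_k&&(k\geq2),\\
&0\to H^1(\omega^k)\to(\ker\rho)\cdot\chi^k\xrightarrow{\ \rho'\ }M_k^\dagger\to0&&(k\leq0).
\end{aligned}
\end{equation}
\end{para}

\begin{para}[Explicit classes]\label{classes}
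Let $F\in\cP(U_n\cap U_n')$, and suppose that $g\mapsto gF-F$ is the restriction of a cocycle $\phi$ on $U_n$. Then $(\phi,0;F)$ is a $1$-cocycle of the total complex of \eqref{double}. Its class $\langle F,\phi\rangle\in\bH$ satisfies
\[\iota\langle F,\phi\rangle=[t^kF(1,0)],\qquad\rho\langle F,\phi\rangle=[\kappa]^{-1}[\ev\phi].\]
For example, $f\in\omega^{k,\sm}(U_n\cap U_n')$ gives a class $\langle f\Delta^m,0\rangle\in N$, which $\iota$ sends to $[ft^ke_1^{-k}]$. Its image in $H^1(\omega^k)$ is the \v Cech class of $f$. For $f\in M_k^\dagger$, this construction is the first map of \eqref{cousin}, up to sign.

For the rest of the paper, $\lambda=t\xi_1/e_2$.
\end{para}

\subsection{Regular weights: proof of Theorem \ref{main}}

\begin{para}[The splitting]\label{howe}
Let $k\neq1$, and let $f\in M^\dagger_{2-k}$ be defined on $U_n$. Put $F=f\lambda^{m+1}/\Delta$, a section of $\cP$ on $U_n\setminus Z$. For $g$ near $1$,
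\[\phi(g):=gF-F=f\,\frac{(\lambda+\kappa(g)\Delta)^{m+1}-\lambda^{m+1}}{\Delta}.\]
Expanding in powers of $\Delta$, we see that $\phi$ is a cocycle on all of $U_n$ and that $\ev\phi=(m+1)f\kappa$. The class $\alpha(f)=\langle F,\phi\rangle$ does not change when $n$ increases, and
\[\rho\alpha(f)=(1-k)f,\qquad\iota\alpha(f)=[fte_1^{-1}e_2^{k-1}].\]
Thus $\alpha$ is injective and
\begin{equation}\label{split}
\bH=\ker\rho\oplus\alpha(M^\dagger_{2-k}).
\end{equation}
The class $[fte_1^{-1}e_2^{k-1}]$ is defined for any germ $f$ of a section of $\omega^{2-k}$ along $Z$, and it is zero when $y$ divides $f$. Together with \eqref{action}, this shows that $\iota\alpha$ has type $\se_1^{-1}\se_2^{k-1}\st\chi^{k-1}$.

We define the first summand of Theorem \ref{main} to be $\iota(\ker\rho)$. For $k\neq2$, we define the second to be $\iota\alpha(M^\dagger_{2-k})$.
\end{para}

\begin{para}[$k\neq0,1,2$]
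Here $\iota$ is bijective by Lemma \ref{eis}. Given its type, it identifies $(\ker\rho)\cdot\chi^k$ with $N_{k,1}$. The theorem follows from \eqref{kerrho} and \eqref{split}.
\end{para}

\begin{para}
For the two remaining weights we need a logarithm. By density there is $s\in\omega^{1,\sm}(U_0)$ with $\|st/e_2-1\|\leq|p|$. Put $\ell=\log(e_2/(st))\in\cO(U_0)$. For $g=\mat abcd$ near $1$,
\begin{equation}\label{ell}
g\ell-\ell=\log\frac{d+by}{\det g}.
\end{equation}
A different choice of $s$, even on a smaller neighborhood of $Z$, changes the germ of $\ell$ along $Z$ by an element of $M_0^\dagger$. Any $g\in\cG$ multiplies $e_2/t$ by $c_1(1+c_2y)$ for some constants $c_1,c_2$. Hence $\cG$ fixes the germ of $\ell$ modulo $M_0^\dagger$ and multiples of $y$.
\end{para}

\begin{para}[$k=0$]
By Lemma \ref{eis}, the map $\iota$ is surjective. Consider the $W$-valued cocycle
\[\beta(g)=\log\frac{g\xi_1}{\xi_1}=\log\frac{d-bz}{\det g},\]
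which defines a class in $\cE^1$. By \eqref{explev}, \eqref{ell} and \eqref{explkappa}, we have $\ev\beta(g)=g\ell-\ell$ and $\ev'\beta=\kappa$. So $\rho(\beta)=0$ and $\rho'(\beta)=1$. Lemma \ref{eis} now gives $\cE^1=M_0\beta$. Thus $\ker\iota$ is contained in $\ker\rho$, and $\rho'$ maps it isomorphically onto $M_0\subset M_0^\dagger$. Dividing \eqref{kerrho} and \eqref{split} by $\ker\iota$ proves the theorem for $k=0$.
\end{para}

\begin{para}[$k=2$]
Now $\iota\alpha(f)=[ftx]$. This is zero for $f\in M_0$, because $x$ is regular on $U_n'$. By Lemma \ref{eis} we get $\cE^1=\alpha(M_0)$. So $\iota$ is injective on $\ker\rho$, and
\[\iota(\bH)=\iota(\ker\rho)\oplus\iota\alpha(M_0^\dagger),\qquad\iota\alpha(M_0^\dagger)\cong M_0^\dagger/M_0.\]

The class $[\ell tx]$ also lies in $\tilde H^1_\mu$. Indeed, $\ell tx$ is a locally analytic vector by \eqref{ell}. The element $\mat0100$ of $\mathfrak b$ sends it to $t(\ell+1)$, which is regular on $U_0$. The element $\diag(a,d)$ sends it to $2d\,\ell tx-a\,tx$, and $[tx]=0$.

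We claim that if $f_0\in M_0$ and $[f_0\ell tx]\in\iota(\bH)$, then $f_0=0$. By \ref{classes}, the hypothesis gives an identity
\[(f_0\ell+f)tx+f't^2e_1^{-2}=\varphi+\varphi'\quad\text{on }U_n\cap U_n'\]
for some $n$, with $f\in M_0^\dagger$, $f'\in M_2^\dagger$, $\varphi\in\cO(U_n)$ and $\varphi'\in\cO(U_n')$. Apply $n(b)-1$ for a small $b\neq0$. The left side becomes
\[\psi=t\big(b(f_0\ell+f)+f_0(x+b)\log(1+by)\big).\]
This function is regular on $U_n$, and on $Z$ it equals $bt(f_0\ell+f+f_0)$. So $\psi-(n(b)-1)\varphi$ and $(n(b)-1)\varphi'$ glue to a global function. Since $n(b)$ fixes the cusps in $Z$, we conclude that $f_0\ell+f$ agrees on these cusps with an element of $\tilde H^0$.

Now take $c\neq1$ close to $1$. The matrix $\diag(c^{-1},c)$ permutes the cusps in $Z$, fixes $\tilde H^0$ and $f$, and adds $\log c$ to $\ell$. Hence $f_0$ vanishes at all the cusps in $Z$. By \ref{cusps}, $f_0=0$, as claimed.

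By the claim and Lemma \ref{eis}, the module $M_0[\ell tx]$ is free and maps isomorphically onto $\cE^2$. So \eqref{first} gives
\[\tilde H^1_\mu=\iota(\ker\rho)\oplus\{[ftx]:f\in M_0^\dagger+M_0\ell\}.\]
We take the last space as the second summand. Recall that $\ell$ is canonical and $\cG$-invariant modulo $M_0^\dagger$ and multiples of $y$. So this space is independent of $s$ and is $\cG$-stable. It is an extension of $M_0$ by $M_0^\dagger/M_0$, both twisted by $\se_1^{-1}\se_2\st\chi$. This completes the proof of Theorem \ref{main}.\qed
\end{para}

\subsection{The singular weight: proof of Theorem \ref{wt1}}\label{singular}

\begin{para}
Let $k=1$. Then $\iota$ is bijective of type $\se_1^{-1}\st\chi$, and $\rho$ has type $\chi$. With $N_1=N\cdot\chi$, the two exact sequences of the theorem are \eqref{second} and \eqref{cousin}.

It remains to treat Galois invariants. We use two results of Tate \cite[\S3]{Ta67} for a finite extension $L$ of $\Q_p$. First, $C^{G_L}=L$. Second, no $c\in C$ satisfies $\sigma c-c=\log\chi(\sigma)$ for all $\sigma\in G_L$. We also use a consequence of Baire's theorem: if $G_L$ is a countable union of closed subgroups, then one of them is open. We enlarge $L$ freely, so that the finitely many affinoids that we fix are defined over $L$.
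\end{para}

\begin{para}
Let $v\in\tilde H^1_\mu$ be fixed by $G_{\Q_p}$, and let $f\in M_1^\dagger$ be its image. The germ $f$ is Galois invariant. By Baire's theorem, it is represented on some $U_n$ by a section fixed by some $G_L$. Choose $s\in\omega^{2,\sm}(U_n\cap U_n')$, defined over $L$, with $\|st/(e_1e_2)-1\|\leq|p|$. Put
\[F=\frac f\Delta\log\frac{s\lambda}{\Delta}\in\cP(U_n\cap U_n').\]
The logarithm converges for small $z$, because $s\lambda/\Delta$ equals $st/(e_1e_2)$ times $(1+xz)^{-1}$. For $g\in G$ near $1$,
\[\phi(g):=gF-F=\frac f\Delta\log\Big(1+\kappa(g)\frac\Delta\lambda\Big).\]
This is a cocycle on all of $U_n$, and $\ev\phi=f\kappa$. So the vector
\[v'=\iota\langle F,\phi\rangle=\Big[\frac{ft}{e_1}\log\frac{st}{e_1e_2}\Big]\]
has the same image in $M_1^\dagger$ as $v$. Thus $v''=v-v'$ lies in $\iota(N)$. By \eqref{action},
\begin{equation}\label{sen}
\sigma v''-v''=\log\chi(\sigma)\,[fte_1^{-1}],\qquad\sigma\in G_L.
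\end{equation}

The right side comes from $M_1^\dagger/M_1$, so the image of $v''$ in $H^1(\omega)$ is fixed by $G_L$. This image is therefore the \v Cech class of a section $f''$ of finite level defined over $L$. Subtracting the $G_L$-invariant vector $[f''te_1^{-1}]$ from $v''$, we may assume that $v''=[f'te_1^{-1}]$ with $f'\in M_1^\dagger$. Then \eqref{sen} reads
\[\sigma f'-f'=\log\chi(\sigma)\,f\quad\text{in }M_1^\dagger/M_1.\]

The space $M_1^\dagger/M_1$ is the countable direct limit of the Banach spaces $H^0((U_n)_r,\omega)/H^0(\cX_r,\omega)$. In each one that receives $f$ and $f'$, the elements $\sigma$ satisfying the last identity form a closed subgroup. By Baire's theorem, after enlarging $L$, the identity holds for all $\sigma\in G_L$ in one of these spaces.

That space has the form $Q\hot_LC$ for an $L$-Banach space $Q$. Choose an orthonormal basis of $Q$ for an equivalent norm. The coordinates $f_i\in L$ of $f$ and $f_i'\in C$ of $f'$ satisfy $\sigma f_i'-f_i'=\log\chi(\sigma)f_i$. By Tate's second result, every $f_i$ is zero. Hence $f\in M_1$.\qed
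\end{para}

\end{document}
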